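\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\G}{\SU(2)^2\times\mathrm{U}(1)}
\newcommand{\Csev}{\mathbb{C}_7}
\newcommand{\Aab}{A^{\mathrm{ab}}}
\newcommand{\Acan}{A_{\infty}}
\newcommand{\pab}{p^{\mathrm{ab}}}
\newcommand{\qc}{q_{\infty}}
\newcommand{\mass}{\mathfrak{m}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cU}{\mathcal{U}}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem*{maintheorem*}{Main Theorem}

\title{$\G$-invariant $G_2$-instantons on the\\ $\Csev$ family and its infinite extension}
\author{Claude}
\date{Autonomous unpublished manuscript}

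\begin{document}
\maketitle

\begin{abstract}
We construct families of irreducible $\G$-invariant $G_2$-instantons with gauge group $\SU(2)$ on all the Foscolo--Haskins--Nordstr\"om manifolds $M_{m,n}$, for the asymptotically conical metric and for every asymptotically locally conical one. On the whole $\Csev$ family, the case $m=n=1$, we classify the irreducible invariant instantons with no assumption at infinity. On each bundle their closure is a compact interval, which joins an abelian instanton to one that is asymptotic to a flat connection. For $m\neq n$ we show that this statement is false on half of the bundles, by constructing a second family.
\end{abstract}

\section{Introduction}

A connection $A$ on a principal bundle over a $G_2$-manifold $(M,\varphi)$ is called a $G_2$-instanton when its curvature satisfies
\[F_A\wedge{*}\varphi=0.\]
Donaldson--Thomas \cite{DT} and Donaldson--Segal \cite{DS} proposed to extract invariants of $M$ from the moduli spaces of these connections. Few such moduli spaces are understood globally, even after imposing symmetry.

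The complete simply connected $G_2$-manifolds with $\G$ symmetry were classified by Foscolo, Haskins and Nordstr\"om \cite{FHN}. Besides $S^3\times\R^4$, there is one manifold $M_{m,n}$ for each pair of coprime positive integers. Up to scale, $M_{m,n}$ carries a family $\varphi_\beta$, $\beta\geq\beta_{ac}$, of complete torsion-free $G_2$-structures. The member $\beta=\beta_{ac}$ is asymptotically conical (AC) and the others are asymptotically locally conical (ALC). The case $m=n=1$ is known as the $\Csev$ family.

Invariant instantons on $S^3\times\R^4$ have been constructed, and in several cases classified, by Clarke \cite{Cl}, Lotay--Oliveira \cite{LO} and Stein--Turner \cite{ST1,ST2}. Recent $\mathrm{Spin}(7)$ analogues appear in \cite{CS}. On the manifolds $M_{m,n}$, the only irreducible invariant $\SU(2)$-instantons we know of are those of Matthies, Nordstr\"om and Turner \cite{MNT}. They treat the AC metric on $M_{1,1}$, and obtain a 1-parameter family whose initial data are close to those of an abelian instanton. Their method does not cover other values of $(m,n)$ or the ALC metrics, and does not say how far the family continues or whether there are other solutions.

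Here we prove existence for all $(m,n)$ and all $\beta\geq\beta_{ac}$, and give a complete classification when $m=n=1$. The shape of the answer was suggested by the work of Stein \cite{St} on the Calabi--Yau 3-fold $K_{\mathbb{CP}^1\times\mathbb{CP}^1}$, to which these metrics collapse. He shows that the invariant instantons there with quadratic curvature decay form compact intervals.

\subsubsection*{Plan of the Paper}

Section \ref{sec:prel} lists the facts about ordinary differential equations that we use, and Section \ref{sec:C7} those about the metrics. In Section \ref{sec:inst} we recall from \cite{MNT} the homogeneous $\SU(2)$-bundles $P_j$, $j\equiv n \bmod (m+n)$, and the instanton equations on them. We then put the equations in a normal form which treats all the metrics at once; the computation is in Appendix \ref{sec:app}. Section \ref{sec:init} shows that the local solutions at the singular orbit depend on two parameters $(f,w_0)$. We may take $f\geq0$ up to gauge, and $f=0$ gives the abelian solutions.

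Global solutions are studied in Section \ref{sec:sols}. An invariant connection has a Higgs field, obtained by evaluating it on the generator of the $\mathrm{U}(1)$-action. For every global invariant instanton, the Higgs field divided by the squared length of the generator has a limit at infinity, which we call the \emph{mass}. In the AC case the mass vanishes exactly when the curvature decays quadratically. In the ALC case it vanishes exactly when the Higgs field tends to zero, and the curvature then decays quadratically too.

Let $\cM_j$ be the set of massless invariant $G_2$-instantons on $P_j$ up to invariant gauge transformations, viewed as a subset of the half-plane $f\geq0$. In the notation of Section \ref{sec:C7}, the model connection at infinity is
\[\Acan=\tfrac13\textstyle\sum_iE_i\otimes(e_i+e_i')\quad\text{(AC)},\qquad \Acan=\tfrac12E_3\otimes(e_3+e_3')\quad\text{(ALC)}.\]
The first is the canonical connection of the nearly K\"ahler link, and the second is pulled back from the link of the conifold.

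\begin{maintheorem*}
Let $m,n$ be coprime positive integers, let $\beta\geq\beta_{ac}$, and consider any of the bundles $P_j$ over $(M_{m,n},\varphi_\beta)$.
\begin{enumerate}[\upshape(i)]
\item The space $\cM_j$ is compact and has exactly one point $\Aab$ with $f=0$. The connected component of $\Aab$ contains another instanton that is asymptotic to a flat connection. There is $f_*>0$ such that, for every $f\in(0,f_*)$, this component contains an irreducible instanton with parameter $f$ that is asymptotic to $\Acan$.
\item If $m=n=1$, then $f$ is a homeomorphism from $\cM_j$ onto $[0,f_*]$, and $\cM_j$ contains every irreducible invariant $G_2$-instanton on $P_j$. The endpoint $f=f_*$ is flat if $j=\pm1$. Otherwise it is irreducible and asymptotic to a flat connection.
\item If $(n-m)j\leq0$, every irreducible invariant $G_2$-instanton on $P_j$ is massless. If $(n-m)j>0$ and $\beta$ is equal or sufficiently close to $\beta_{ac}$, then for every small $f>0$ there is also an irreducible invariant $G_2$-instanton of non-zero mass.
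\end{enumerate}
\end{maintheorem*}

The three parts are Theorems \ref{thm:exist}, \ref{thm:class} and \ref{thm:massive}. Part (i) contains the main theorem of \cite{MNT}. It follows from an a priori bound on all global solutions and a separation argument in the plane. For part (ii) we find variables in which the difference of two solutions solves a tridiagonal cooperative system, so that we can count its sign changes as in Schwarz \cite{Sch} and Smillie \cite{Sm}.

Stein \cite{St} conjectures that, in his setting, an irreducible invariant solution without quadratic curvature decay must blow up in finite time. By part (iii), the analogous statement on the AC manifolds $M_{m,n}$ holds precisely when $(n-m)j\leq0$.

When $m\neq n$ the tridiagonal structure is lost, and we do not determine whether $\cM_j$ is an interval.

\section{Preliminaries}\label{sec:prel}

Throughout, $C$ and $c$ denote positive constants which may change from line to line.

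\subsection{Asymptotically autonomous systems}

Consider a system $z_\tau=X(\tau,z)$, where $X$ is a polynomial in $z$ whose coefficients converge as $\tau\to\infty$. We call $z_\tau=X(\infty,z)$ the limit system. We use the following standard facts.
\begin{enumerate}
\item[(D1)] If $z_i$ are solutions, $\tau_i\to\infty$ and $z_i(\tau_i)\to z_*$, then $z_i(\tau_i+\cdot)$ converges to the solution of the limit system through $z_*$, locally uniformly on its maximal interval.
\item[(D2)] If the limit system has finitely many steady states and a function that increases strictly along all its other solutions, then every bounded solution of the full system converges to a steady state \cite{MST}.
\item[(D3)] If $L$ is a hyperbolic matrix and $Y\neq0$ is a bounded solution of $Y_\tau=(L+o(1))Y$, then $Y/|Y|$ approaches the stable subspace of $L$.
\end{enumerate}
To see (D3), split $Y=Y^u+Y^s$ and use an adapted norm. For large $\tau$ each cone $|Y^u|\geq c|Y^s|$ is forward invariant, and $|Y^u|$ grows exponentially inside it.

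\subsection{Sign changes}

For $0\neq Y\in\R^4$, let $s^-(Y)$ be the number of sign changes of $(Y_1,\dots,Y_4)$ after deleting the zero entries. Let $s^+(Y)$ be the largest number of sign changes obtainable by giving signs to the zero entries.

\begin{theorem}[\cite{Sch}; see also \cite{Sm,MS}]\label{thm:sign}
Let $Y\neq0$ solve $Y_\tau=L(\tau)Y$, where $L$ is continuous and tridiagonal with positive entries directly above and below the diagonal. Then $s^+(Y(\tau'))\leq s^-(Y(\tau))$ whenever $\tau<\tau'$.
\end{theorem}

Thus $s^+(Y)$ is non-increasing, and it drops immediately after any zero of $Y_1Y_4$. When $Y_1Y_4\neq0$, it is even if $Y_1Y_4>0$ and odd if $Y_1Y_4<0$.

\section{The \texorpdfstring{$\Csev$}{C7} family and its infinite extension}\label{sec:C7}

Let $e_i,e_i'$ be left-invariant coframes on the two factors of $\SU(2)^2$, with dual vector fields $E_i,E_i'$ satisfying $[E_1,E_2]=E_3$, $[E_1',E_2']=E_3'$ and cyclically. The manifold $M_{m,n}$ has principal orbits $\SU(2)^2/\Z_{2(m+n)}$. The stabiliser of its singular orbit is the circle generated by $nE_3-mE_3'$, and the extra $\mathrm{U}(1)$-action is generated by $E_3+E_3'$. After fixing the scale,
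\[\varphi_\beta=-m^2e_1\wedge e_2\wedge e_3+n^2e_1'\wedge e_2'\wedge e_3'+d\big(a(e_1\wedge e_1'+e_2\wedge e_2')+b\,e_3\wedge e_3'\big),\]
where $a,b$ are functions of the distance $t$ from the singular orbit. On functions, a dot denotes $d/dt$ and a prime denotes $d/db$. Put
\begin{gather*}
\delta=n^2-m^2,\qquad D=b^2-m^2n^2,\qquad R=(b+m^2)(b+n^2),\qquad F=4a^2R-D^2,\\
T=RR'-\delta^2b=4bR-R'D=2b^3+3(m^2+n^2)b^2+6m^2n^2b+m^2n^2(m^2+n^2).
\end{gather*}
The torsion-free condition is
\begin{equation}\label{eq:hitchin}
2\dot a^2\dot b=\sqrt F,\qquad \frac{d}{dt}(\dot a\dot b)=\frac{\partial_aF}{4\sqrt F},\qquad \frac{d}{dt}(\dot a^2)=\frac{\partial_bF}{2\sqrt F}.
\end{equation}

\begin{theorem}[{\cite[Propositions 4.5 and 5.3, Section 6, Theorem 7.1]{FHN}}]\label{thm:FHN}
There is $\beta_{ac}>0$ such that each $\beta\geq\beta_{ac}$ determines a complete solution of \eqref{eq:hitchin}, depending continuously on $\beta$. The function $a$ is smooth and odd with $\dot a(0)=\beta$, the function $b$ is smooth and even with $b(0)=mn$ and $\ddot b(0)>0$, and $\dot a,\dot b,F>0$ for $t>0$. As $t\to\infty$:
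\begin{enumerate}[\upshape(i)]
\item if $\beta=\beta_{ac}$, the metric is AC, with $a,b\sim\frac{\sqrt3}{54}t^3$ and $b-a=O(t^{3-\nu_\infty})$, where $\nu_\infty=\frac{7+\sqrt{145}}2$;
\item if $\beta>\beta_{ac}$, the metric is ALC, with $a\sim\frac1{18}t^3$ and $b\sim\frac{\ell_\infty}6t^2$ for some $\ell_\infty>0$.
\end{enumerate}
\end{theorem}

Let $\lambda=a'$ and $\tau=\log b$. The vector field $E_3+E_3'$ has length $\ell=\sqrt R/\dot a$. From \eqref{eq:hitchin},
\begin{equation}\label{eq:logs}
(\log\dot a\dot b)'=\frac{4\lambda aR}F,\qquad (\log\lambda)'=\frac{\partial_bF-4\lambda aR}{F},\qquad(\log\ell^2)'=\frac{DT}{RF}.
\end{equation}
Hence $r=b\lambda/a$ solves the logistic equation $r_\tau=r\big(1+b\,\partial_bF/F-(1+4a^2R/F)r\big)$, whose coefficients converge. It follows that $r\to1$ and $\ell\sim t/3$ in the AC case, while $r\to\frac32$ and $\ell\to\ell_\infty$ in the ALC case.

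\begin{lemma}\label{lem:aD}
Each of these metrics satisfies $a^2\geq D$.
\end{lemma}
\begin{proof}
Let $\psi=b^2-a^2$. At a zero of $\psi'$ we have $a\lambda=b$, and \eqref{eq:logs} together with $bR'=R+D$ gives $\psi''=2D(4a^2+D)\psi/(a^2F)$. So $\psi$ has no positive interior maximum. It starts at $m^2n^2$ and tends to $0$ or $-\infty$ by Theorem \ref{thm:FHN}. Therefore $\psi\leq m^2n^2$.
\end{proof}

\section{\texorpdfstring{$\G$}{SU(2)xSU(2)xU(1)}-invariant \texorpdfstring{$G_2$}{G2}-instanton equations}\label{sec:inst}

\subsection{Evolution equations for \texorpdfstring{$M_{m,n}$}{Mmn}}

We work on the homogeneous $\SU(2)$-bundles identified in \cite[Section 4.1 and Appendix A]{MNT} as the ones that can carry irreducible invariant instantons. These are the bundles $P_j$ on which the singular stabiliser acts with weight
\[j=n+k(m+n),\qquad k\in\Z.\]
Exchanging the factors of $\SU(2)^2$ replaces $(m,n,j,k)$ by $(n,m,-j,-1-k)$ and preserves $(n-m)j$. \emph{We therefore assume from now on that $k\geq0$}, with $m,n$ in either order. Then $j>0$, and $(n-m)j$ has the sign of $\delta$.

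In temporal gauge, an invariant connection is
\[A=u(E_1\otimes e_1+E_2\otimes e_2)+v(E_1\otimes e_1'+E_2\otimes e_2')+E_3\otimes(xe_3+ye_3').\]
Here $x(t),y(t)$ are real, and $u(t),v(t)$ are complex numbers acting on the plane spanned by $E_1,E_2$. The instanton equations of \cite[Section 4.1]{MNT} include the constraint $\mathrm{Im}(\bar uv)=0$ and a linear system for $(u,v)$ with real coefficients. A constant gauge transformation therefore makes $u$ and $v$ real, and the only remaining freedom is $(u,v)\mapsto(-u,-v)$. The equations then read
\begin{equation}\label{eq:uvxy}
\begin{aligned}
\tfrac{F}{2\lambda}\,u'&=v(1-y)\Phi_m+vx\Psi_m+u(x-1)\chi_n-uy\chi_m,\\
\tfrac{F}{2\lambda}\,v'&=u(1-x)\Phi_n+uy\Psi_n+v(y-1)\chi_m-vx\chi_n,\\
\tfrac F2\,x'&=(y-v^2)\Phi_m+(x-u^2)\Psi_n-2uv\chi_m,\\
\tfrac F2\,y'&=(x-u^2)\Phi_n+(y-v^2)\Psi_m-2uv\chi_n,
\end{aligned}
\end{equation}
where
\[\Phi_m=2a^2(b+m^2)+m^2D,\qquad\Psi_m=bD-2a^2(b+m^2),\qquad\chi_m=a(R-\delta b),\]
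and $\Phi_n,\Psi_n,\chi_n$ are obtained by exchanging $m$ and $n$.

The holonomy algebra of $A$ is preserved by the principal stabiliser, so it is $0$, $\R E_3$ or $\mathfrak{su}(2)$. In the second case $E_3$ is parallel, which forces $u=v=0$. So a solution with $(u,v)\neq0$ is irreducible unless it is flat, that is, unless $(u,v,x,y)$ equals $(\pm1,0,1,0)$ or $(0,\pm1,0,1)$.

\subsection{A normal form}

Replace $x$ and $y$ by
\[w=1-x-y,\qquad\Gamma=R(x-y)-\delta bw.\]
The Higgs field of $A$ is $-wE_3$. Define $\sigma$ by $\sinh2\sigma=D/\sqrt F$, so that $\cosh2\sigma=2a\sqrt{R/F}$. With $U=\sqrt{b+n^2}\,u$ and $V=\sqrt{b+m^2}\,v$, set
\begin{gather*}
Z=b^{-1/2}\big((U\cosh\sigma+V\sinh\sigma)+i(U\sinh\sigma+V\cosh\sigma)\big),\\
\mu=\mu_1+i\mu_2=Z^2,\qquad N=|\mu|,\qquad\xi=\xi_1+i\xi_2=b^{-2}(\Gamma+i\sqrt F\,w).
\end{gather*}

\begin{proposition}\label{prop:normal}
The system \eqref{eq:uvxy} is equivalent to
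\begin{equation}\label{eq:uvGw}
\begin{aligned}
u'&=\frac\lambda F\Big(2a(\Gamma-R)u+\frac{Fw+D(R+\Gamma)}{b+n^2}v\Big),&\qquad\Gamma'&=2b\mu_1-\delta,\\
v'&=\frac\lambda F\Big({-2a}(\Gamma+R)v+\frac{Fw+D(R-\Gamma)}{b+m^2}u\Big),& w'&=\frac{D}{RF}(Tw-RR'-\delta\Gamma)+\frac{2b\mu_2}{\sqrt F},
\end{aligned}
\end{equation}
and also to the following system for $z=(Z,\xi)$, in which $\eta=\eta_1+i\eta_2=\varepsilon\xi+\nu$:
\begin{equation}\label{eq:normal}
\begin{aligned}
2Z_\tau&=-(\kappa+i\omega)Z+\eta\bar Z,\\
(\xi_1)_\tau&=-2\xi_1+2\mu_1-\delta/b,\\
(\xi_2)_\tau&=\varrho\,\xi_2-2\omega\xi_1+2\mu_2-s.
\end{aligned}
\end{equation}
The coefficients depend only on the metric. With $\theta=b\dot a\dot b/\sqrt R$, they are
\begin{gather*}
\kappa=(\log\theta)_\tau,\qquad\varrho=\big(\log(\sqrt F\ell^2/b^2)\big)_\tau,\qquad\varepsilon=\frac{2\lambda b^3}{\sqrt{RF}},\qquad s=\frac{R'}b\sinh2\sigma,\\
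\omega=\frac{\delta b}{2R}\sinh2\sigma,\qquad\nu=\nu_1+i\nu_2=-\frac{\delta b}{2R}\cosh2\sigma+i\,\frac{abT}{\sqrt R\,F}.
\end{gather*}
\end{proposition}

The proof is in Appendix \ref{sec:app}. By Section \ref{sec:C7}, as $\tau\to\infty$ we have $\omega,\nu_1\to0$ and
\begin{equation}\label{eq:limits}
(\kappa,\varrho,\varepsilon,s,\nu_2)\to\Big(\tfrac43,\tfrac23,\tfrac2{\sqrt3},\tfrac2{\sqrt3},\tfrac23\Big)\ \ \text{(AC)},\qquad
(\kappa,\varrho,\varepsilon,s,\nu_2)\to\Big(\tfrac32,\tfrac12,\tfrac32,0,0\Big)\ \ \text{(ALC)}.
\end{equation}

The first equation of \eqref{eq:normal} gives $\mu_\tau=-(\kappa+i\omega)\mu+N\eta$, that is,
\begin{align}
(\theta\mu_1)_\tau&=\theta\Big(\varepsilon\xi_1N-\frac{\delta b}{2R}(N\cosh2\sigma-\mu_2\sinh2\sigma)\Big),\label{eq:mu1}\\
(\theta\mu_2)_\tau&=\theta(\eta_2N-\omega\mu_1).\label{eq:mu2}
\end{align}
Note that $N\cosh2\sigma-\mu_2\sinh2\sigma\geq0$. Since $|\delta|D<T$ and $\sqrt F<2a\sqrt R$, we also have
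\begin{equation}\label{eq:we}
|\omega|<\nu_2=\frac{2\lambda b}{\sqrt R}\,w_e,\qquad\eta_2=\frac{2\lambda b}{\sqrt R}(w+w_e),\qquad\text{where } w_e=\frac{aT}{2\lambda F}.
\end{equation}
The function $w_e$ is positive and bounded on $0\leq t<\infty$.

\section{Initial Conditions}\label{sec:init}

By \cite[Appendix A]{MNT}, the connection $A$ extends smoothly over the singular orbit on $P_j$ exactly when $t^{-k}u$, $t^{-k-1}v$, $x$ and $y$ are smooth even functions and $nx(0)-my(0)=j$. The last condition says that $\Gamma=(2k+1)R$ at $t=0$.

\begin{proposition}\label{prop:local}
For each $(f,w_0)\in\R^2$ there is a unique local solution that is smooth on $P_j$ and has $u=ft^k+O(t^{k+2})$ and $w(0)=w_0$. The functions $u/(ft^k)$, $v/(ft^{k+1})$, $\Gamma$ and $w$ depend continuously on $(t,f,w_0,\beta)$, including at $f=0$ and $t=0$.
\end{proposition}
\begin{proof}
We use the following result \cite[Theorem 4.3]{FHN}. Suppose that $M_{-1}$ and $M$ are smooth, that $M_{-1}(Y_0)=0$, and that $dM_{-1}(Y_0)$ has no positive integer eigenvalue. Then $\dot Y=t^{-1}M_{-1}(Y)+M(t,Y)$ has a unique smooth solution with $Y(0)=Y_0$, and it depends continuously on the data.

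Put $u=ft^k\hat u$, $v=ft^{k+1}\hat v$ and $\gamma=\Gamma/R$. We have $4a\dot aR/F=t^{-1}+O(t)$, and both $D$ and $F$ vanish to second order. So \eqref{eq:uvGw} becomes
\[\dot{\hat u}=\frac{\gamma-2k-1}{2t}\hat u+O(t),\qquad\dot{\hat v}=\frac{l(\gamma,w)\hat u-(\gamma+2k+3)\hat v}{2t}+O(t),\qquad\dot\gamma=O(t),\qquad\dot w=O(t).\]
Here $l$ is affine, and the $O(t)$ terms are odd in $t$ and smooth in $t$, $f$ and the unknowns. Take $\hat u(0)=1$, $\gamma(0)=2k+1$ and $w(0)=w_0$. The vanishing of the singular term determines $\hat v(0)$, and its linearisation has eigenvalues $0,0,0,-(2k+2)$. So there is a unique solution, and it is even by uniqueness. The same argument with $\hat u(0)=0$ shows that $u=v=0$ whenever the coefficient of $t^k$ in $u$ vanishes.
\end{proof}

The pairs $(\pm f,w_0)$ are gauge equivalent, and there are no other identifications. The equation for $Z$ is linear in $Z$, so if $f\neq0$ then $Z$ has no zero for $t>0$. As $t\to0$, $\theta/t$ has a positive limit, and
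\begin{equation}\label{eq:start}
\mu_1\sim N\sim c_1f^2t^{2k}
\end{equation}
for a constant $c_1>0$.

As $f\to0$, $Z/f$ converges to a solution of the first equation of \eqref{eq:normal}, with $\xi$ taken from the solution with parameters $(0,w_0)$. We call it the \emph{linearised solution} at $w_0$. Its square satisfies \eqref{eq:mu1} and \eqref{eq:mu2}.

The next lemma is immediate from \eqref{eq:mu1}, \eqref{eq:start} and the equation for $\Gamma$.

\begin{lemma}\label{lem:signs}
Consider a solution with $f\neq0$, or a linearised solution.
\begin{enumerate}[\upshape(i)]
\item If $\delta\leq0$, then $\mu_1,\xi_1>0$ and $\theta\mu_1$ is increasing for all $t>0$.
\item If $\delta>0$ and $\mu_1,\xi_1<0$ at some time, then at all later times $\mu_1,\xi_1<0$ and $\theta\mu_1$ is decreasing.
\end{enumerate}
\end{lemma}

\section{Solutions}\label{sec:sols}

We call a solution from Proposition \ref{prop:local} \emph{global} if it exists for all $t\geq0$.

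\subsection{Elementary Solutions}\label{sec:elem}

When $k=0$, the parameters $(f,w_0)=(1,0)$ give the flat connection $\sum_i E_i\otimes e_i$, for which $\Gamma=R$ and $w=0$. Every other solution with $f>0$ is irreducible.

The solutions with $f=0$ are abelian and global. They have $\Gamma=G-\delta b$, where $G=2mn(m+n)j>0$, and
\begin{equation}\label{eq:abelian}
w'=\frac{D}{RF}\big(T(w-1)-\delta G\big),\qquad\text{equivalently}\qquad\Big(\frac{w-1}{\ell^2}\Big)'=-\frac{\delta GD}{RF\ell^2}.
\end{equation}
For any two of them, $w$ differs by a multiple of $\ell^2$. This is the familiar abelian instanton dual to the Killing field $E_3+E_3'$; compare \cite{LO,ST2}.

\subsection{The mass and compactness}

\begin{lemma}\label{lem:universal}
For each $\tau_1>\log mn$ there is $C$ such that every global solution has $N\leq C$ on $[\tau_1,\infty)$.
\end{lemma}
\begin{proof}
Fix $\tau_0\in(\log mn,\tau_1)$. On $[\tau_0,\infty)$ the coefficients of \eqref{eq:normal} are bounded and $\varepsilon\geq c$. So $H=\xi_1\mu_1+\xi_2\mu_2$ satisfies
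\[H_\tau=2N^2+\varepsilon N|\xi|^2+O(N+N|\xi|)\geq c\,(N^2+N|\xi|^2)-C\geq c\,|H|^{4/3}-C,\]
with constants independent of the solution. The last step uses $|H|^{4/3}\leq(N^2)^{1/3}(N|\xi|^2)^{2/3}$.

If $H$ were very positive at some $\tau\geq\tau_1$, it would blow up at a later time. If it were very negative, it would blow up backwards before reaching $\tau_0$. Hence $|H|\leq C$ on $[\tau_1,\infty)$, and the integral of $N^2+N|\xi|^2$ over any unit interval there is at most $C$. Since $|N_\tau|\leq C(1+N^2+N|\xi|^2)$, the lemma follows.
\end{proof}

\begin{proposition}\label{prop:mass}
For every global solution, $Z$ and $\xi_1$ are bounded and the mass $\mass=\lim_{t\to\infty}w/\ell^2$ exists. If $\mass=0$, then $z$ is bounded and $|F_A|=O(t^{-2})$. If $\pm\mass>0$, then $\xi_2\to\pm\infty$, and in the AC case $c\leq|F_A|\leq C$ for large $t$.
\end{proposition}
\begin{proof}
Lemma \ref{lem:universal} and the second equation of \eqref{eq:normal} bound $Z$ and $\xi_1$. Since $\varrho$ has a positive limit, the third equation gives
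\begin{equation}\label{eq:xi2}
\xi_2(\tau)=\mass\,\frac{\sqrt F\ell^2}{b^2}-\int_\tau^\infty e^{-\int_\tau^{\tau'}\varrho}\,(2\mu_2-2\omega\xi_1-s)\,d\tau'
\end{equation}
for a constant $\mass$. The integral is bounded and $\sqrt F\ell^2/b^2\to\infty$. This proves everything except the curvature estimates.

The instanton equation bounds $|F_A|$ by a multiple of the norm of its part tangent to the orbits. In that part, products of two of $e_1,e_2,e_1',e_2'$ have coefficients $u^2-x$, $v^2-y$ and $\pm uv$. The remaining terms are, up to sign,
\[u\,e_i\wedge\big((x-1)e_3+ye_3'\big),\qquad v\,e_i'\wedge\big(xe_3+(y-1)e_3'\big),\qquad i=1,2.\]
The functions $u$, $v$ and $x-y$ are bounded. In the AC case it follows that $c|w|-C\leq t^2|F_A|\leq C(1+|w|)$, and $w=\mass\ell^2+O(1)$. In the ALC case $e_3+e_3'$ has bounded length, while $e_1,e_2,e_1',e_2'$ and $e_3-e_3'$ have length $O(t^{-1})$. In the brackets above, the coefficient of $e_3+e_3'$ is $-w/2$, which is $O(t^{-1})$ when $\mass=0$.
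\end{proof}

On the AC manifolds every global solution thus has bounded curvature, and it is decay that distinguishes the massless ones.

Let $\cB\subset\R^2$ be the set of $(f,w_0)$ giving massless global solutions, so that $\cM_j=\cB\cap\{f\geq0\}$. On the axis $f=0$ the mass is a strictly increasing affine function of $w_0$. So $\cB$ meets this axis in a single point $\pab=(0,w^{\mathrm{ab}})$, which is the instanton $\Aab$.

\begin{proposition}\label{prop:compact}
The set $\cB$ is compact.
\end{proposition}
\begin{proof}
Consider points of $\cB$ with $f\neq0$. All constants below are independent of the point. As long as $\mu_1>0$ we have $\Gamma\geq\Gamma(0)-|\delta|(b-mn)$. Also $\dot\tau\varepsilon\xi_1=(\Gamma/R)(t^{-1}+O(t))$. So for any sufficiently small fixed $t_1>0$, equation \eqref{eq:mu1} shows that $\mu_1$ stays positive on $(0,t_1]$, with
\[\frac d{dt}(\theta\mu_1)\geq\Big(\frac{2k+1}t-C\Big)\theta N\geq\Big(\frac{2k+1}t-C\Big)\theta\mu_1>0.\]
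Thus $e^{Ct}t^{-2k-1}\theta\mu_1$ is non-decreasing there. Its value at $t_1$ is bounded by Lemma \ref{lem:universal}. By \eqref{eq:start}, $|f|\leq C$. Moreover $\mu_1$, and hence $\Gamma$, is uniformly bounded on $[0,t_1]$. Now Lemma \ref{lem:universal}, \eqref{eq:normal} and \eqref{eq:xi2} give
\begin{equation}\label{eq:unif}
|z|\leq C\qquad\text{for }t\geq t_1.
\end{equation}

On $(0,t_1]$ we have
\[\frac d{dt}(\theta\mu_2)=\theta N\Big(\frac{2\dot a}{\sqrt R}\,w+O(1)\Big),\qquad\dot w=\frac{2b\dot b}{\sqrt F}\,\mu_2+O(1+|w|).\]
If $|w_0|$ is large, then $\mu_2$ has the sign of $w$ for as long as $|w|$ exceeds a fixed constant, and during that time $\frac{d}{dt}|w|\geq-C(1+|w|)$. So $|w(t_1)|\to\infty$ as $|w_0|\to\infty$. By \eqref{eq:unif}, $w_0$ is therefore bounded on $\cB$. Finally, $\cB$ is closed by \eqref{eq:unif} and continuous dependence.
\end{proof}

\subsection{Autonomous Dynamics and Steady States}

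Consider the limit system of \eqref{eq:normal}, with coefficients \eqref{eq:limits}. The function
\[\mathcal H=\eta_1\mu_1+\eta_2\mu_2-\kappa N+\tfrac\varepsilon2\big(\tfrac\varrho2\xi_2^2-s\xi_2-\xi_1^2\big)\]
satisfies $\mathcal H_\tau=4|Z_\tau|^2+\frac\varepsilon2|\xi_\tau|^2$. A steady state with $Z=0$ has $\xi=is/\varrho$. One with $Z\neq0$ has $\eta=\kappa\mu/N$ and $\xi_1=\mu_1$, and so
\[\mu_1(\varepsilon N-\kappa)=0,\qquad\mu_2(\varrho\kappa/N+2\varepsilon)=\varepsilon s+\varrho\nu_2.\]
This gives the following complete list. We use one name for the two gauge equivalent points $(\pm Z,\xi)$.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|c|}\hline
&$(\mu,\xi)$, AC&$(\mu,\xi)$, ALC&Connection\\\hline
$\qc$&$\big(\frac{2i}{3\sqrt3},\frac i{\sqrt3}\big)$&$(0,0)$&$\Acan$\\
$q_0$&$(0,\sqrt3\,i)$&none&$0$ (flat)\\
$q_1$&$\big(1+\frac i{\sqrt3},1\big)$&$(1,1)$&$\sum E_i\otimes e_i$ (flat)\\
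$q_2$&$\big({-1}+\frac i{\sqrt3},-1\big)$&$(-1,-1)$&$\sum E_i\otimes e_i'$ (flat)\\\hline
\end{tabular}
\end{center}
By (D2), every massless solution converges to one of these points. Then $(u,v,x,y)$ converges to the coefficients of the connection in the last column, which is what we mean by being asymptotic to it. The solution $\Aab$ converges to $q_0$ in the AC case and to $\qc$ in the ALC case.

\begin{lemma}\label{lem:unstable}
The steady states $\qc$ and $q_0$ are hyperbolic. Given $K>0$, let $V_\pm^\infty=\{\pm\xi_2>K,\ \pm\mu_2>-1\}$. Every non-constant solution of the limit system in the unstable manifold $W^u(\qc)$ enters $V^\infty_+\cup V^\infty_-$. Every non-constant solution in $W^u(q_0)$ either does the same or converges to $\qc$.
\end{lemma}
\begin{proof}
In the ALC case the eigenvalues at $\qc$ are $-\frac34,-\frac34,-2,\frac12$, and $W^u(\qc)$ is the $\xi_2$-axis.

In the AC case we use the invariant plane and line found in \cite[Section 6.2]{MNT}. The plane is $\{Z\in e^{i\pi/4}\R,\ \xi_1=0\}$. In coordinates $(u,x)$ with $\mu_2=2\sqrt3u^2$ and $\xi_2=\sqrt3(1-2x)$, the flow on it is
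\[u_\tau=\tfrac23u(1-3x),\qquad x_\tau=\tfrac23(x-3u^2),\qquad\text{so that}\quad(x-u)_\tau=\tfrac23(1+3u)(x-u).\]
At $q_0=(0,0)$ the eigenvalues are $\frac23,\frac23$ along the plane and $-2,-2$ across it. At $\qc=(\frac13,\frac13)$ they are $\frac43,-\frac23$ along it and $-\frac23,-\frac83$ across it. So the plane contains both unstable manifolds.

By symmetry take $u\geq0$. If $x>u$, then $x\to\infty$ and $u\to0$, so the solution enters $V_-^\infty$. If $x<u$, then $x$ is unbounded below. Indeed, otherwise the solution exists for all time and $u-x\to\infty$, so $u\to\infty$ and $x_\tau\to-\infty$, which is absurd. So in this case the solution enters $V_+^\infty$. Finally, non-constant solutions on the line $x=u$ converge to $\qc$, and none of them lies in $W^u(\qc)$.
\end{proof}

\subsection{A global family on every \texorpdfstring{$M_{m,n}$}{Mmn}}

We first define two open sets of parameters that lie on opposite sides of $\cB$. The function
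\[h(\tau)=\int_\tau^\infty2\omega(\tau')\,e^{-\int_\tau^{\tau'}(\varrho+2)}d\tau'\]
satisfies $h_\tau=(\varrho+2)h-2\omega$ and tends to $0$. Put $\hat\xi=\xi_2-h\xi_1$ and $\hat\mu=\mu_2-h\mu_1$. For $\tau$ large,
\[\hat\xi_\tau=\varrho\hat\xi+2\hat\mu+O(1),\qquad\hat\mu_\tau=N\big(\varepsilon\hat\xi+O(1)\big),\]
where the bounds on the $O(1)$ terms do not depend on the solution. So we can fix $K$ and $\tau_K$ such that the disjoint regions
\[V_\pm=\{\pm\hat\xi>K,\ \pm\hat\mu>-1\}\]
are forward invariant for $\tau\geq\tau_K$, and $|\hat\xi|$ grows exponentially in them.

Let $\cU_\pm\subset\R^2$ be the set of parameters whose solution lies in $V_\pm$ at some $\tau\geq\tau_K$. These sets are open, disjoint from each other, and disjoint from $\cB$. The point $(0,w_0)$ lies in $\cU_\pm$ when $\pm(w_0-w^{\mathrm{ab}})>0$. Let $\cB^\circ\subset\cB$ consist of $\pab$ together with all parameters whose solution converges to $\qc$.

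\begin{lemma}\label{lem:lin}
In the AC case, the linearised solution at $w^{\mathrm{ab}}$ has $\mu_2>0$ for all large $t$. If $\delta>0$, then $\Aab$ has $w>1$ everywhere.
\end{lemma}
\begin{proof}
By \eqref{eq:mu2}, $(\theta\mu_2)_\tau\geq(\eta_2-|\omega|)\theta N$. If $\delta>0$, then $(w-1)/\ell^2$ decreases to $0$ by \eqref{eq:abelian}. So $w>1$, and $\theta\mu_2$ increases from $0$ by \eqref{eq:we}. If $\delta\leq0$, then $\theta N\geq\theta\mu_1\geq c$ for large $\tau$ by Lemma \ref{lem:signs}. Since $\eta_2-|\omega|\to\frac83$, we get $\theta\mu_2\to\infty$.
\end{proof}

\begin{lemma}\label{lem:nbhd}
The set $\cU_+\cup\cU_-\cup\cB^\circ$ is a neighbourhood of $\cB^\circ$.
\end{lemma}
\begin{proof}
Suppose that points $p_i$ outside this set converge to $p\in\cB^\circ$. Let $z_i$ and $z$ be the corresponding solutions. Note that $f\neq0$ at each $p_i$. For $q\in\{\qc,q_0\}$, fix a small closed ball $B_q$ about $q$, containing no other steady state, such that any solution of the limit system that stays in $B_q$ for all negative times lies in $W^u(q)$.

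We first make an observation. Suppose that $\tau_i\to\infty$ and $z_i(\tau_i)\to q$, and that $z_i$ subsequently reaches $\partial B_q$, for the first time at $\tau_i'$. By (D1), $\tau_i'-\tau_i\to\infty$, and a subsequence of $z_i(\tau_i'+\cdot)$ converges to a non-constant solution in $W^u(q)$. This solution cannot enter $V_\pm^\infty$, because $h\to0$ and $p_i\notin\cU_\pm$. By Lemma \ref{lem:unstable}, $q=q_0$ and the solution converges to $\qc$.

It follows that no subsequence has $z_i(\tau_i)\to\qc$ with $\tau_i\to\infty$. Indeed, by the observation, $z_i$ would then stay in $B_{\qc}$ for large $i$. It would converge to $\qc$ by (D2), contrary to $p_i\notin\cB^\circ$. By continuous dependence, $z$ does not converge to $\qc$.

So the metric is AC, $p=\pab$ and $z\to q_0$. At $q_0$ we have $\eta_2-\kappa=\frac43$. Shrinking $B_{q_0}$ and using Lemma \ref{lem:lin}, choose $\tau_*$ such that for $\tau\geq\tau_*$ the solution $z$ lies in the interior of $B_{q_0}$, the linearised solution has $\mu_2>0$, and $\eta_2-\kappa-|\omega|>0$ throughout $B_{q_0}$. For large $i$, the solution $z_i$ then has $\mu_2(\tau_*)>0$, and
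\begin{equation}\label{eq:grow}
(\mu_2)_\tau\geq(\eta_2-\kappa-|\omega|)N>0
\end{equation}
while it remains in $B_{q_0}$. If it remained there forever it would converge to $q_0$ by (D2), contradicting \eqref{eq:grow}. So it leaves, and the exit times tend to infinity by continuous dependence.

The observation now applies with $q=q_0$. It yields a subsequence and times tending to infinity at which $z_i\to\qc$, which we have ruled out.
\end{proof}

\begin{theorem}\label{thm:exist}
The set $\cB\setminus\cB^\circ$ is compact, and it meets the connected component $\mathcal C$ of $\pab$ in $\cB$. Let $f_*>0$ be the minimum of $|f|$ on $\cB\setminus\cB^\circ$. For every $f\in(0,f_*)$ there is $w_0$ such that $(f,w_0)\in\mathcal C$, and the corresponding instanton is irreducible and asymptotic to $\Acan$.
\end{theorem}
\begin{proof}
By Lemma \ref{lem:nbhd}, $\cB^\circ$ is open in $\cB$. So $\cB\setminus\cB^\circ$ is compact by Proposition \ref{prop:compact}, and it misses the axis $f=0$.

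Suppose that $\mathcal C\subset\cB^\circ$. Zoretti's theorem \cite[Chapter VI]{Wh} says that every neighbourhood of a component of a compact plane set contains a Jordan curve that encloses the component and misses the set. By Lemma \ref{lem:nbhd}, there is therefore a Jordan curve in $\cU_+\cup\cU_-$ that encloses $\pab$. It crosses the axis $f=0$ both above and below $\pab$, so it meets both $\cU_+$ and $\cU_-$. This contradicts its connectedness.

Hence $\mathcal C$ meets $\cB\setminus\cB^\circ$. As $\mathcal C$ is connected and symmetric under $f\mapsto-f$, the function $f$ takes every value in $(0,f_*)$ on it. These points lie in $\cB^\circ$. They are irreducible because $f\neq0$ and $\Acan$ is not flat.
\end{proof}

The points of $\cB\setminus\cB^\circ$ are asymptotic to flat connections, so this proves part (i) of the Main Theorem. By compactness, the initial data of these instantons converge to those of $\Aab$ as $f\to0$.

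\subsection{Instantons of non-zero mass}

\begin{theorem}\label{thm:massive}
\begin{enumerate}[\upshape(i)]
\item If $\delta\leq0$, every global solution with $f\neq0$ is massless.
\item If $\delta>0$, there is $\beta_1>\beta_{ac}$ with the following property. For each $\beta\in[\beta_{ac},\beta_1)$ and each sufficiently small $f>0$, some $w_0$ gives a global solution of negative mass.
\end{enumerate}
\end{theorem}
\begin{proof}
(i) Otherwise $\pm\eta_2\to\infty$, and $(\pm\theta\mu_2)_\tau\geq(|\eta_2|-|\omega|)\theta N$ for large $\tau$. Since $\theta N\geq c$ by Lemma \ref{lem:signs}, $\pm\mu_2$ eventually becomes positive. From then on $(\log|\mu_2|)_\tau\geq|\eta_2|-|\omega|-\kappa\to\infty$, contradicting Lemma \ref{lem:universal}.

(ii) Define $\arg\mu$ continuously, with limit $0$ at $t=0$. We find two values of $w_0$ for which $\mu$ winds in opposite directions, and then shoot between them.

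\emph{Stage 1: winding forwards.} Take $\beta=\beta_{ac}$ and consider the linearised solution at $w^{\mathrm{ab}}$. For large $\tau$ we have $N\geq\mu_2\geq c$, by Lemma \ref{lem:lin} and \eqref{eq:grow}. We also have $\xi_1=(G-\delta b)/b^2\leq-c/b$ and $\theta/b\to\infty$. So \eqref{eq:mu1} gives $\theta\mu_1\to-\infty$, and there is $t_1$ at which $\mu_1,\xi_1<0$.

Choose $w_+$ slightly smaller than $w^{\mathrm{ab}}$. The abelian and linearised solutions at $w_+$ then satisfy
\[w>0\text{ on }[0,t_1],\qquad\mu_1(t_1),\ \xi_1(t_1)<0,\qquad w(t_2)<0\text{ for some }t_2.\]
These conditions persist for $\beta$ near $\beta_{ac}$, and we fix any such $\beta$. By \eqref{eq:abelian}, $w/\ell^2$ is decreasing. So all abelian solutions with $w_0\leq w_+$ have negative mass, and $\xi_2\to-\infty$ uniformly among them.

For the linearised solution at $w_+$, \eqref{eq:mu2} and \eqref{eq:we} give $\arg\mu\in(0,\pi)$ on $(0,t_1]$. By Lemma \ref{lem:signs}, $\arg\mu\in(\frac\pi2,\frac{3\pi}2)$ and $\theta N\geq c$ for $t\geq t_1$. Since $\eta_2\to-\infty$, \eqref{eq:mu2} makes $\mu_2$ eventually negative. Thus $\arg\mu\in(\pi,2\pi)$ for all large $t$.

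\emph{Stage 2: winding backwards.} Choose $w_-<\min(w_+,-2\sup w_e)$. The abelian solution at $w_-$ has $w\leq w_-$ by \eqref{eq:abelian}, so $\eta_2+|\omega|<0$ by \eqref{eq:we}. Its linearised solution therefore has $\arg\mu\in(-\pi,0)$ for all $t>0$.

\emph{Stage 3: shooting.} Let $\mathcal W=\{N<\frac14,\ |\xi_1|<\frac12,\ \xi_2<-K'\}$. By \eqref{eq:limits} we can choose $K'$ and $\tau_*$ so large that, on $\overline{\mathcal W}$ and for $\tau\geq\tau_*$,
\[\eta_2+|\omega|<0,\qquad|\eta_1|<\kappa,\qquad(\xi_2)_\tau\leq-1,\]
and the flow points inwards on the faces $|\xi_1|=\frac12$. In $\mathcal W$ the function $\theta\mu_2$ is then decreasing. Also $N_\tau=-\kappa N+\eta_1\mu_1+\eta_2\mu_2\leq0$ there whenever $\mu_2\geq0$.

Increase $\tau_*$ and take $f>0$ small. By Stages 1 and 2 and Proposition \ref{prop:local}, $z(\tau_*)\in\mathcal W$ for all $w_0\in[w_-,w_+]$. Moreover $\arg\mu(\tau_*)$ lies in $(-\pi,0)$ for $w_0=w_-$, and in $(\pi,2\pi)$ for $w_0=w_+$.

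For $l\in\Z$, let $O_l$ be the set of $w_0\in[w_-,w_+]$ for which there is $\tau'\geq\tau_*$ with $z([\tau_*,\tau'])\subset\mathcal W$ and $\arg\mu(\tau')\in((2l-1)\pi,2l\pi)$. These sets are open. They are disjoint, because a negative $\mu_2$ stays negative in $\mathcal W$. Since $w_-\in O_0$ and $w_+\in O_1$, some $w_0$ lies in none of them.

The corresponding solution has $\mu_2\geq0$ for as long as it stays in $\mathcal W$. So $N$ does not increase, and the solution never leaves $\mathcal W$. It is global, because $\xi_2$ solves a linear equation with bounded forcing. As $\xi_2\to-\infty$, its mass is negative.
\end{proof}

\subsection{Classification on the \texorpdfstring{$\Csev$}{C7} family}

In this subsection $m=n=1$, so $\delta=\omega=\nu_1=0$. The metric may be AC or ALC. By Lemma \ref{lem:signs}, solutions with $f>0$ have $\mu_1,\xi_1>0$. By \eqref{eq:mu2}, \eqref{eq:we} and \eqref{eq:start}, the function $t^{-2k-1}\mu_2$ is continuous in $(t,f,w_0)$, and
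\begin{equation}\label{eq:start2}
t^{-2k-1}\mu_2\to c_2f^2\big(w_0+w_e(0)\big)\qquad\text{as }t\to0,
\end{equation}
for a constant $c_2>0$.

\begin{lemma}\label{lem:mu2}
A massless solution with $f>0$ has $\mu_2>0$ for all $t>0$, and it converges to $\qc$ or $q_1$.
\end{lemma}
\begin{proof}
Put $L=4a^2-(b-1)^2$, so that $F=(b+1)^2L$ and $w_e=a(b+1)/(\lambda L)$. From \eqref{eq:uvGw} and \eqref{eq:logs},
\[w'=\frac{2(b-1)}L(w-1)+\frac{2b\mu_2}{\sqrt F},\qquad\frac{w_e'}{w_e}=\frac{4(b-1)}L-\frac1{b+1}-\frac{\lambda(b-1)^2}{aL}.\]
Therefore
\[(w+w_e)'=\frac{2(b-1)}L(w+w_e)+\frac{2b\mu_2}{\sqrt F}-\left[\frac{2(b-1)}L+\frac{w_e}L\Big(\frac{L-2D}{b+1}+\frac{\lambda(b-1)^2}a\Big)\right].\]
Lemma \ref{lem:aD} gives $L\geq3D$, so the square bracket is positive. Together with \eqref{eq:mu2} and \eqref{eq:we}, this shows that the region $\{\mu_2\leq0,\ w+w_e\leq0\}$ is forward invariant. In this region $w/\ell^2$ is negative and decreasing, so a massless solution never enters it.

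Suppose that $\mu_2(t_1)\leq0$ for some $t_1>0$. Since $\theta\mu_2$ vanishes at $t=0$, its minimum over $[0,t_1]$ is attained at a point of $(0,t_1]$. At that point $\mu_2\leq0$ and $\eta_2\leq0$, which we have just excluded. So $\mu_2>0$.

Convergence to $q_0$ is now ruled out by \eqref{eq:grow}, and convergence to $q_2$ by $\mu_1>0$.
\end{proof}

Let $z$ and $\tilde z$ be distinct solutions with $f,\tilde f>0$, possibly on different bundles, and put
\[\Delta=(\xi_1-\tilde\xi_1,\ \mu_1-\tilde\mu_1,\ \mu_2-\tilde\mu_2,\ \xi_2-\tilde\xi_2),\qquad\pi_i=\frac{\mu_i+\tilde\mu_i}{N+\tilde N}.\]
We have $N\eta-\tilde N\tilde\eta=\varepsilon N(\xi-\tilde\xi)+(N-\tilde N)\tilde\eta$ and $N-\tilde N=\pi_1\Delta_2+\pi_2\Delta_3$. Hence
\begin{equation}\label{eq:tri}
\Delta_\tau=\begin{pmatrix}-2&2&0&0\\ \varepsilon N&\tilde\eta_1\pi_1-\kappa&\tilde\eta_1\pi_2&0\\0&\tilde\eta_2\pi_1&\tilde\eta_2\pi_2-\kappa&\varepsilon N\\0&0&2&\varrho\end{pmatrix}\Delta.
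\end{equation}
Theorem \ref{thm:sign} applies wherever $\mu_2+\tilde\mu_2>0$ and $\tilde w\geq0$. The second condition involves only one of the two solutions, which will let us start by comparing with the flat connection.

\begin{lemma}\label{lem:count}
Suppose that $z$ and $\tilde z$ are massless and that $\tilde w\geq0$ everywhere. Write $\varsigma=s^+(\Delta)$.
\begin{enumerate}[\upshape(i)]
\item We have $\varsigma\geq1$ for all $t>0$.
\item If both solutions converge to $q_1$, then $\varsigma\geq2$ for all $t>0$.
\item If both solutions lie on the same bundle, then $f\neq\tilde f$ and $\varsigma\equiv1$. Moreover $\Delta_1$ and $-\Delta_4$ have the sign of $f-\tilde f$ for all $t>0$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Lemma \ref{lem:mu2}, Theorem \ref{thm:sign} applies for all $t>0$.

(i) If $\varsigma=0$ at some time, all entries of $\Delta$ have the same sign from then on. So $|\Delta_4|_\tau\geq\varrho|\Delta_4|$, and $\Delta_4$ is unbounded. This is a contradiction.

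(ii) The matrix in \eqref{eq:tri} converges to
\[\begin{pmatrix}-2&2&0&0\\ \frac43&-\frac13&\frac1{\sqrt3}&0\\0&\frac1{\sqrt3}&-1&\frac43\\0&0&2&\frac23\end{pmatrix}\ \text{(AC)},\qquad\begin{pmatrix}-2&2&0&0\\ \frac32&0&0&0\\0&0&-\frac32&\frac32\\0&0&2&\frac12\end{pmatrix}\ \text{(ALC)}.\]
The eigenvalues are $\frac23,-2,\frac23(-1\pm\sqrt{13})$ and $1,-3,\frac32,-\frac52$ respectively. The first matrix has the left eigenvector $(1,2,0,-\frac1{\sqrt3})$, with eigenvalue $\frac23$. The second has the left eigenvectors $(1,2,0,0)$ and $(0,0,2,3)$, with eigenvalues $1$ and $\frac32$. These annihilate the stable subspace. So in both cases the stable subspace contains no non-zero vector $Y$ with
\begin{equation}\label{eq:pattern}
Y_1,Y_2\geq0,\qquad Y_3=0,\qquad Y_4\leq0.
\end{equation}

If (ii) fails, then $\varsigma=1$ for all large $\tau$. Replacing $\Delta$ by $-\Delta$ if necessary, we then have $\Delta_1>0>\Delta_4$, and $\Delta_2>0$ whenever $\Delta_3\geq0$. At a zero of $\Delta_3$ the vector $\Delta$ thus satisfies \eqref{eq:pattern}. By (D3), $\Delta_3$ eventually has no zeros.

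If $\Delta_3$ is eventually negative, then $|\Delta_4|_\tau\geq\varrho|\Delta_4|$. If it is eventually positive, then for large $\tau$
\[(\Delta_1+2\Delta_2)_\tau\geq(2\varepsilon N-2)\Delta_1+(2+2\tilde\eta_1\pi_1-2\kappa)\Delta_2\geq\tfrac12(\Delta_1+2\Delta_2)>0.\]
Both alternatives contradict $\Delta\to0$.

(iii) Suppose first that $f\neq\tilde f$, and let $\iota$ be the sign of $f-\tilde f$. For small $t$, \eqref{eq:start} and the equation for $\Gamma$ give $\iota\Delta_1,\iota\Delta_2>0$. If $\iota(w_0-\tilde w_0)<0$, then $\iota\Delta_4<0$ for small $t$. Otherwise $\iota\Delta_3>0$ for small $t$, by \eqref{eq:start2} and $\tilde w_0\geq0$. In either case $\varsigma\leq1$, so $\varsigma\equiv1$ by (i). Hence $\Delta_1\Delta_4$ never vanishes and is negative.

Now suppose that $f=\tilde f$, and let $\iota$ be the sign of $w_0-\tilde w_0$. Replace $z$ by the local solution with parameters $(f+\iota\zeta,w_0)$, where $\zeta>0$ is small. Then all entries of $\iota\Delta$ are positive for small $t$. By the continuity of $t^{-2k-1}\mu_2$, we have $\mu_2+\tilde\mu_2>0$ on an interval $(0,t_1]$ independent of $\zeta$. So all entries of $\iota\Delta(t_1)$ are positive, by Theorem \ref{thm:sign}. Letting $\zeta\to0$, the original pair has $s^-(\Delta(t_1))=0$. Then $\varsigma=0$ for $t>t_1$, contradicting (i).
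\end{proof}

\begin{lemma}\label{lem:w}
Every massless solution $z$ with $f>0$ has $w\geq0$ everywhere.
\end{lemma}
\begin{proof}
Let $\tilde z$ be the flat solution of Section \ref{sec:elem}, which has $\tilde w=0$ and converges to $q_1$. We may assume $z\neq\tilde z$. Near $t=0$, if $k\geq1$ we have $\Delta_1>0$ and $\Delta_2,\Delta_3<0$, so $\varsigma\leq2$. If $k=0$, then $\varsigma=1$ by Lemma \ref{lem:count}. In both cases $\varsigma\leq2$ throughout, $\Delta_1$ has at most one zero, and $\varsigma=1$ wherever $\Delta_1<0$.

Suppose that $w<0$ at some time. Then $\Delta_4<0$, and we may choose the time so that $\Delta_1\neq0$. If $\Delta_1<0$, then $\varsigma$ is even, which is impossible. So $\Delta_1>0$ and $\varsigma$ is odd. From then on $\varsigma=1$ and $\Delta_1>0$. Hence $\lim\xi_1\geq1$, and $z$ converges to $q_1$. This contradicts Lemma \ref{lem:count}(ii).
\end{proof}

\begin{theorem}\label{thm:class}
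Let $m=n=1$, let $\beta\geq\beta_{ac}$ and let $j>0$ be odd. There is a continuous function $W:[0,f_*]\to\R$, with $W(0)=w^{\mathrm{ab}}$, such that a local solution with $f>0$ is global if and only if $f\leq f_*$ and $w_0=W(f)$. All these instantons are massless.

For $0<f<f_*$ they are irreducible and asymptotic to $\Acan$. The instanton with $f=f_*$ is asymptotic to the flat connection $\sum_i E_i\otimes e_i$. It equals this connection, with $f_*=1$, when $j=1$, and it is irreducible when $j\geq3$.
\end{theorem}
\begin{proof}
By Theorem \ref{thm:massive}(i), the global solutions with $f>0$ are the points of $\cB$ with $f>0$. By Lemma \ref{lem:w}, Lemma \ref{lem:count} applies to any two of them. Part (iii) of that lemma shows that $f$ is injective on $\cM_j$. Parts (ii) and (iii) together show that at most one of these solutions converges to $q_1$. By Theorem \ref{thm:exist} and Lemma \ref{lem:mu2}, there is exactly one such solution $\tilde z$, its parameter is $f_*$, and $f(\cM_j)\supset[0,f_*]$.

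A massless solution with $f>f_*$ would have $\xi_1>\tilde\xi_1$ for all $t>0$, by Lemma \ref{lem:count}(iii). It would then also converge to $q_1$, which is impossible. So $f:\cM_j\to[0,f_*]$ is a continuous bijection. It is a homeomorphism because $\cM_j$ is compact, and its inverse defines $W$. The remaining assertions follow from Theorem \ref{thm:exist} and Section \ref{sec:elem}.
\end{proof}

This completes the proof of the Main Theorem.

\appendix
\section{Derivation of the normal form}\label{sec:app}

We prove Proposition \ref{prop:normal}. The definition of $Z$ gives
\[b\mu_1=U^2-V^2,\qquad b\sqrt F\mu_2=D(U^2+V^2)+4a\sqrt R\,UV.\]
Note that $\Gamma+\delta b=(R+\delta b)x-(R-\delta b)y$. The following identities hold:
\begin{gather*}
\Phi_m+\Psi_m=(b+m^2)D,\qquad(R+\delta b)\Phi_m-(R-\delta b)\Psi_m=(b+m^2)F,\\
(x-1)\chi_n-y\chi_m=a(\Gamma-R),\qquad 2(b+n^2)\big((1-y)\Phi_m+x\Psi_m\big)=Fw+D(R+\Gamma),\\
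2R\big((b+n^2)x+(b+m^2)y\big)=RR'+\delta\Gamma-Tw.
\end{gather*}
The last three are affine in $(x,y)$, so it suffices to check them at $(0,0)$, $(1,0)$ and $(0,1)$. Exchanging $(m,u,x)$ with $(n,v,y)$ changes the signs of $\delta$ and $\Gamma$ and gives their counterparts. Substituting all of these into \eqref{eq:uvxy} yields \eqref{eq:uvGw}. The equations for $\xi_1$ and $\xi_2$ in \eqref{eq:normal} then follow from the last formula of \eqref{eq:logs}.

For the equation for $Z$, let $S_1=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ and $S_3=\left(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right)$. By \eqref{eq:uvGw}, the column vector $(U,V)$ solves a linear system in the variable $b$ with matrix
\[\Big(\frac{R'}{4R}-\frac{2\lambda aR}F\Big)I-\frac\delta{4R}S_3+\frac{\lambda\Gamma}{\sqrt{RF}}S_3e^{2\sigma S_1}+\Big(\frac{\lambda w}{\sqrt R}+\frac{\lambda D\sqrt R}F\Big)S_1.\]
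Differentiating $\tanh2\sigma=D/(2a\sqrt R)$ gives
\[\sigma'=\frac{aT}{2\sqrt R\,F}-\frac{\lambda D\sqrt R}F.\]
Since $e^{\sigma S_1}S_3=S_3e^{-\sigma S_1}$, the vector $\sqrt b\,Z=e^{\sigma S_1}(U,V)$ solves the system with matrix
\[\Big(\frac{R'}{4R}-\frac{2\lambda aR}F\Big)I+\frac{\delta\sinh2\sigma}{4R}S_3S_1+\Big(\frac{\lambda\Gamma}{\sqrt{RF}}-\frac{\delta\cosh2\sigma}{4R}\Big)S_3+\Big(\frac{\lambda w}{\sqrt R}+\frac{aT}{2\sqrt R\,F}\Big)S_1.\]
The matrices $S_3S_1$, $S_3$ and $S_1$ send $Z$ to $-iZ$, $\bar Z$ and $i\bar Z$ respectively. By \eqref{eq:logs}, $\kappa=1-bR'/(2R)+4\lambda abR/F$. Passing to $\tau=\log b$ now gives the first equation of \eqref{eq:normal}.\qed

\end{document}
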